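\documentclass[a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,bbm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\bN}{\mathbf N}
\newcommand{\Nf}{\mathbf N_{<\infty}}
\newcommand{\Na}{\mathbf N_{\mathrm{adm}}}
\newcommand{\Nc}{\mathbf N_{\mathrm{C}}}
\newcommand{\one}{\mathbbm 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\sd}{\,\cdot\,}

\begin{document}

\title{Intertwining for Consistent Markov Processes\\ with Infinitely Many Particles}
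\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Floreani, Jansen, Redig and Wagner proved falling factorial and orthogonal polynomial intertwining relations for consistent systems of finitely many particles. We prove both relations for infinitely many particles, with hypotheses on the finite systems only. Under mild regularity conditions, every consistent semigroup extends to a Markov semigroup on the largest set of configurations on which the falling factorial relation is an identity between finite quantities. Under a Carleman condition the extension is unique and is the limit of the finite systems. We show that this growth condition is optimal, and that without it the finite systems may fail to converge. As an application, we construct the symmetric inclusion process in the continuum with infinitely many particles.
\end{abstract}

\tableofcontents

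\section{Introduction}

Self-duality reduces the computation of $n$-point correlations in a large particle system to a problem with $n$ particles. For the exclusion process, the inclusion process and independent random walkers, Carinci, Giardin\`a and Redig \cite{CGR} traced it back to \emph{consistency}: the dynamics commutes with the deletion of a uniformly chosen particle.

Floreani, Jansen, Redig and Wagner \cite{FJRW} carried this idea to general state spaces. For a consistent semigroup $(P_t)$ with $n$-particle evolutions $(p_t^{[n]})$, their two main theorems read
\begin{equation}\label{eq:intro}
P_tJ_n(f,\sd)=J_n(p_t^{[n]}f,\sd),\qquad P_tI_n(f,\sd)=I_n(p_t^{[n]}f,\sd).
\end{equation}
Here $J_n(f,\eta)$ is the integral of $f$ against the $n$-th factorial measure of the configuration $\eta$, and $I_n$ is its orthogonalization with respect to a reversible measure. Both theorems are restricted to finite configurations. For the main example of \cite{FJRW}, the generalized symmetric inclusion process (gSIP), the case of infinitely many particles is left open there.

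The closest later work is by Wagner \cite{W}. Deleting one particle never links an infinite configuration to a finite one. He therefore takes the first relation in \eqref{eq:intro} as the \emph{definition} of consistency for an infinite system, and deduces the second one for Poisson and Pascal processes. He obtains such infinite systems from \emph{strongly} consistent families \cite{LJR}, in which each labelled subsystem evolves autonomously, so that Kolmogorov's extension theorem applies. Consistency is strictly weaker than this. The gSIP is not strongly consistent, and is not even monotone in its initial condition (Remark~\ref{rem:notstrong}). The algebraic approach of \cite{FJW} again treats finite systems only.

Our aim is to construct the infinite system from consistency of the finite ones. Call a locally finite configuration $\eta$ \emph{admissible} if $J_n(p_t^{[n]}f,\eta)$ is finite for all $n$, all $t$ and all bounded $f\ge0$ with bounded support. This is plainly necessary for \eqref{eq:intro} to be an identity between finite quantities. Theorem~\ref{thm:main} says that it is sufficient: there is a Markov semigroup on the set of \emph{all} admissible configurations which satisfies the first relation at every point. Besides consistency, we only assume that the finite systems are continuous in probability and that a single particle does not escape to infinity, locally uniformly in time and starting point. Theorem~\ref{thm:orth} gives the second relation for every point process whose moments satisfy a symmetry condition, again stated in terms of the finite systems.

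One may hope that the infinite system is always unique and equal to the limit of the finite ones. We prove this under a Carleman condition, which allows the $n$-th moments to grow like $(Cn^2)^n$. In general both statements are false. Uniqueness fails at every growth rate beyond Carleman's (Theorem~\ref{thm:nonunique}). Moreover, there is a consistent process whose finite volume approximations have convergent moments of all orders but do not converge in law (Theorem~\ref{thm:nolimit}). Thus the general existence theorem cannot be proved by taking a thermodynamic limit.

We rely on several earlier ideas. Self-duality has been used to construct particular lattice systems from tempered initial configurations, see \cite[Chapter~2]{DP} and \cite{GRV}. The moment problem for point processes goes back to Lenard \cite{L}, and a Carleman condition appears for the lattice inclusion process in \cite{KR}. When the moments do not determine the law we use Krylov's selection procedure \cite{Kr}, \cite[Chapter~12]{SV}. The point that makes it applicable without any Feller property is that all candidate processes share the same moment measures. Non-uniqueness for real-valued polynomial processes was shown in \cite{KK}. The projection argument for $I_n$ is that of \cite{FJRW}, and it is noted in \cite{W} that it applies to a given reversible infinite system.

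Section~\ref{sec:setting} contains the setting. The two intertwining relations are stated and proved in Section~\ref{sec:main}, and the counterexamples follow in Section~\ref{sec:counter}. Section~\ref{sec:gsip} treats Poisson and Pascal measures and the infinite gSIP.

\section{Setting and Admissible Configurations}\label{sec:setting}

\subsection{Consistent Markov Processes}

Let $(E,d)$ be a complete separable metric space. Write $|x|$ for the distance from $x$ to a fixed origin, and put $E_k=\{|x|<k\}$. Let $\bN$ be the set of counting measures that are finite on bounded sets, and $\Nf$ the subset of finite ones. The restriction of $\eta\in\bN$ to $E_k$ is denoted by $\eta|_k$. If $d$ is bounded then $\bN=\Nf$. Every Borel space carries such a metric, so the setting of \cite{FJRW} is included.

A \emph{test function} is a non-negative bounded continuous function with bounded support. The maps $\eta\mapsto\eta(\varphi)=\int\varphi\,\dd\eta$, with $\varphi$ a test function, induce a Polish topology on $\bN$, whose Borel sets are generated by the counting variables \cite[Chapter~4]{Ka}. For each $n$ we fix a countable set $\mathcal C_n$ of test functions on $E^n$ which is closed under sums, separates measures that are finite on bounded sets, and contains a majorant of each $\one_{E_k^n}$.

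For $\eta=\sum_i\delta_{x_i}$, the factorial measure $\eta^{(n)}$ is the sum of $\delta_{(x_{i_1},\dots,x_{i_n})}$ over all $n$-tuples of distinct indices. We put $J_n(f,\eta)=\int f\,\dd\eta^{(n)}$, and $J_0(f,\eta)=f$ for $f\in\R$.

Let $(P_t)_{t\ge0}$ be a Markov transition function on $\Nf$, with $P_0=\mathrm{id}$, that conserves the number of particles. Let $p_t^{[n]}(x,\sd)$ be the law on $E^n$ of the particles at time $t$, started from $\delta_{x_1}+\dots+\delta_{x_n}$ and listed in uniformly random order. The following assumption is in force throughout.

\begin{assumption}\label{ass:1}
\begin{enumerate}[\normalfont(i)]
\item $(P_t)$ is consistent: $P_t\mathcal A=\mathcal AP_t$, where $\mathcal AF(\xi)=\int F(\xi-\delta_x)\,\xi(\dd x)$.
\item For all bounded $B$ and all $T<\infty$, we have $\sup_{x\in B,\,t\le T}p_t^{[1]}(x,E\setminus E_k)\to0$ as $k\to\infty$.
\end{enumerate}
\end{assumption}

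Part (ii) is void for bounded $d$. It holds, for instance, if a single particle performs a Feller process on $\R^d$. The next assumption is used only where it is mentioned.

\begin{assumption}\label{ass:2}
For each $\xi\in\Nf$, the process started from $\xi$ is continuous in probability as an $\bN$-valued process.
\end{assumption}

Our starting point is \cite[Theorem~3.5]{FJRW}. After symmetrization and monotone convergence it states that
\begin{equation}\label{eq:finite}
P_tJ_n(f,\sd)(\xi)=J_n(p_t^{[n]}f,\xi),\qquad \xi\in\Nf,\quad f\ge0\text{ measurable}.
\end{equation}

\subsection{Admissible Configurations}

Let $\mathcal Q$ be the set of finite sums $F=\sum_nJ_n(f_n,\sd):\bN\to[0,\infty]$ with bounded measurable coefficients $f_n\ge0$. We call $F$ \emph{local} if the $f_n$ have bounded support. Sorting pairs of index tuples by their coincidences shows that $\mathcal Q$ is closed under products. Put
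\[
T_tF=\sum_nJ_n(p_t^{[n]}f_n,\sd)\in\mathcal Q .
\]
Every element of $\mathcal Q$ is increasing in $\eta$, and \eqref{eq:finite} gives $T_tF(\eta)=\sup_kP_tF(\eta|_k)$. Hence $T_t$ is well defined, preserves pointwise inequalities, and satisfies $T_sT_t=T_{s+t}$. Applying $T_t$ to $\eta\mapsto\eta(B)^n$ gives the function
\[
m_n(t,B,\eta)=\sup_k\E_{\eta|_k}\bigl[\eta_t(B)^n\bigr].
\]

\begin{definition}
A configuration $\eta\in\bN$ is \emph{admissible}, written $\eta\in\Na$, if $J_n(p_t^{[n]}\one_{B^n},\eta)<\infty$ for all $n$, $t$ and bounded $B$. Equivalently, all $m_n(t,B,\eta)$ are finite. We write $\eta\in\Nc$ if the \emph{Carleman condition}
\begin{equation}\label{eq:carleman}
\sum_{n\ge1}m_n(t,B,\eta)^{-1/(2n)}=\infty
\end{equation}
holds for all $t$ and bounded $B$.
\end{definition}

Since $m_n$ is non-decreasing in $n$ and at most $\eta(E)^n$, we have $\Nf\subset\Nc\subset\Na$.

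\begin{lemma}\label{lem:dom}
\begin{enumerate}[\normalfont(i)]
\item For $k,n\in\N$ there is $l$ such that $p_t^{[n]}\one_{E_k^n}\le2\,p_k^{[n]}\one_{E_l^n}$ for all $t\le k$.
\item For $k\in\N$ there is $l$ such that $m_n(t,E_k,\eta)\le2^nm_n(k,E_l,\eta)$ for all $t\le k$, $n$ and $\eta$.
\item Let $S$ be $\Na$ or $\Nc$. Then $S$ is Borel. If $\eta\in S$ and $\nu$ is a probability measure on $\bN$ with $\nu(F)=T_tF(\eta)$ for all $F\in\mathcal Q$, then $\nu(S)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $l$ with $p_r^{[1]}(x,E\setminus E_l)\le1/(2n)$ for $x\in E_k$ and $r\le k$. Start $n$ particles in $E_k$. By \eqref{eq:finite} in degree one, the expected number outside $E_l$ at time $r$ is at most $1/2$. Thus $\one_{E_k^n}\le2p_r^{[n]}\one_{E_l^n}$. Take $r=k-t$ and apply $p_t^{[n]}$.

(ii) Take the $l$ just chosen for $n=1$. Monotonicity in $\eta$ and Jensen's inequality give, for $r\le k$,
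\[
m_n(r,E_l,\eta)\ge\bigl(\E_{\eta|_k}[\eta_r(E_l)]\bigr)^n\ge2^{-n}\eta(E_k)^n .
\]
Take $r=k-t$ and apply $T_t$.

(iii) By (ii), the conditions defining $S$ need only be checked for the countably many pairs $(t,B)=(k,E_l)$. So $S$ is Borel. The $\nu$-mean of $m_n(k,E_l,\sd)$ is $a_n=m_n(t+k,E_l,\eta)<\infty$, which settles the case $S=\Na$. By Markov's inequality and the Borel--Cantelli lemma, $\nu$-almost surely $m_n(k,E_l,\sd)\le2^na_n$ for all large $n$. This settles the case $S=\Nc$.
\end{proof}

\section{Self-Intertwining Relations for Infinite Systems}\label{sec:main}

\subsection{Generalized Falling Factorial Polynomials}

\begin{definition}
Let $S$ be a Borel set with $\Nf\subset S\subset\bN$. An \emph{extension} of $(P_t)$ to $S$ is a Markov transition function $(\hat P_t)_{t\ge0}$ on $S$ such that
\begin{equation}\label{eq:J}
\hat P_tJ_n(f,\sd)(\eta)=J_n(p_t^{[n]}f,\eta)
\end{equation}
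for all $\eta\in S$, $t\ge0$, $n\in\N$ and all measurable $f\ge0$.
\end{definition}

\begin{theorem}[Existence and self-intertwining]\label{thm:main}
Let Assumption~\ref{ass:1} hold.
\begin{enumerate}[\normalfont(i)]
\item There is exactly one extension to $\Nc$. If finite configurations $\xi_k$ increase to $\eta\in\Nc$, then $P_t(\xi_k,\sd)\to\hat P_t(\eta,\sd)$ weakly. Every extension to a set $S$ agrees with this one on $S\cap\Nc$, and in particular with $(P_t)$ on $\Nf$.
\item If Assumption~\ref{ass:2} holds as well, there is an extension to all of $\Na$. The associated Markov process is continuous in probability.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $\eta\in\Na$. The measures $\Lambda_t^n(A)=J_n(p_t^{[n]}\one_A,\eta)$ on $E^n$ are finite on bounded sets. Let $0\in\T\subset\R_+$. An $\bN$-valued process $(\eta_t)_{t\in\T}$ is called a \emph{solution on $\T$} if $\eta_0=\eta$ and
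\begin{equation}\label{eq:sol}
\E\bigl[\Phi\,F(\eta_t)\bigr]=\E\bigl[\Phi\,T_{t-s}F(\eta_s)\bigr]
\end{equation}
for all $s\le t$ in $\T$, all $F\in\mathcal Q$, and all bounded measurable functions $\Phi\ge0$ of $(\eta_r)_{r\le s}$. A solution need not be Markov. The factorial moment measures of $\eta_t$ are the $\Lambda_t^n$, and $\eta_t\in\Na$ almost surely by Lemma~\ref{lem:dom}.

For $F=J_n(f,\sd)$, both sides of \eqref{eq:sol} are integrals of $f$ against a measure. It therefore suffices to check \eqref{eq:sol} for $f\in\mathcal C_n$. If $\T$ is countable, we may also restrict $\Phi$ to a countable measure-determining family of bounded continuous functions containing $1$. Being a solution then amounts to countably many conditions.

\begin{lemma}\label{lem:compact}
For countable $\T$, the laws of the solutions on $\T$ form a non-empty compact set of probability measures on $\bN^\T$. If finite configurations $\xi_k$ increase to $\eta$, the laws of the processes started from $\xi_k$ are tight, and every limit point is a solution.
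\end{lemma}

\begin{proof}
Let $(\nu_k)$ be either a sequence of laws of solutions or the sequence of laws of the finite processes. In both cases $\nu_k$ satisfies \eqref{eq:sol}, and under $\nu_k$ the $n$-th factorial moment measure of $\eta_t$ is at most $\Lambda_t^n$.

Given $t\in\T$ and $\varepsilon>0$, choose compact sets $K_j$ and numbers $M_j$ with
\begin{equation}\label{eq:tight}
\Lambda_t^1(E_j\setminus K_j)+\Lambda_t^1(E_j)/M_j\le\varepsilon2^{-j}.
\end{equation}
Consider the configurations which, for every $j$, have at most $M_j$ points in $E_j$, all of them in $K_j$. They form a relatively compact set, which contains $\eta_t$ with probability at least $1-\varepsilon$. So $(\nu_k)$ is tight.

Suppose that $\nu_k\to\nu$. We claim that for bounded continuous $\Phi$,
\begin{equation}\label{eq:limit}
\E_{\nu_k}\bigl[\Phi\,J_n(f,\eta_t)\bigr]\to\E_\nu\bigl[\Phi\,J_n(f,\eta_t)\bigr]\qquad\text{for all }f\in L^1(\Lambda_t^n).
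\end{equation}
If $f$ is a test function, then $J_n(f,\sd)$ is continuous and its second moments are bounded in $k$, so \eqref{eq:limit} holds. Taking $\Phi=1$ shows that the factorial moment measures under $\nu$ are also at most $\Lambda_t^n$. All the expressions in \eqref{eq:limit} are therefore linear functionals of $f\in L^1(\Lambda_t^n)$ with norm at most $\|\Phi\|_\infty$. Test functions span a dense subspace, and the claim follows.

For $f\in\mathcal C_n$ we have $p_{t-s}^{[n]}f\in L^1(\Lambda_s^n)$, since its integral is $\Lambda_t^n(f)$. By \eqref{eq:limit} we may pass to the limit on both sides of \eqref{eq:sol}. Thus $\nu$ is the law of a solution.
\end{proof}

We shall use Carleman's criterion on the half-line \cite{ST}: a probability measure on $[0,\infty)$ whose moments $a_n$ satisfy $\sum_na_n^{-1/(2n)}=\infty$ is the only one on $[0,\infty)$ with these moments.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
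Let $\eta\in\Nc$, and let $\zeta$ be a point process with factorial moment measures $\Lambda_t^n$. For a test function $\varphi$ supported in $B$, the moments of $\zeta(\varphi)$ are determined by the $\Lambda^n_t$ and are bounded by $\|\varphi\|_\infty^nm_n(t,B,\eta)$. By Carleman's criterion they determine $\E[e^{-\zeta(\varphi)}]$, and hence the law of $\zeta$.

By Lemma~\ref{lem:compact} such a law exists and is the limit of $P_t(\xi_k,\sd)$. Call it $\hat P_t(\eta,\sd)$. The choice $\xi_k=\eta|_k$ shows that it is measurable in $\eta$, and by Lemma~\ref{lem:dom} it is concentrated on $\Nc$. Finally, $\hat P_s\hat P_tF=T_{s+t}F$ for $F\in\mathcal Q$, so uniqueness gives $\hat P_s\hat P_t=\hat P_{s+t}$.
\end{proof}

For the rest of this subsection Assumption~\ref{ass:2} holds.

\begin{lemma}\label{lem:cont}
For every test function $\varphi$ and $T<\infty$ there is a function $\omega$ with $\omega(0+)=0$, depending only on $\eta,\varphi,T$, such that every solution satisfies
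\begin{equation}\label{eq:modulus}
\E\bigl[(\eta_t(\varphi)-\eta_s(\varphi))^2\bigr]\le\omega(t-s),\qquad s\le t\le T,\quad s,t\in\T.
\end{equation}
Every solution on a dense set $\T$ extends to a solution on $\R_+$ that is continuous in probability.
\end{lemma}

\begin{proof}
Put $G(\zeta)=\zeta(\varphi)$ and $F=G^2$. The left side of \eqref{eq:modulus} equals
\[
\Delta(s,t,\eta)=T_tF(\eta)+T_sF(\eta)-2\,T_s(G\,T_{t-s}G)(\eta).
\]
Since $T_s(G\,T_{t-s}G)$ is increasing in $\eta$,
\[
\Delta(s,t,\eta)\le\Delta(s,t,\eta|_k)+2\sup_{r\le T}\bigl(T_rF(\eta)-T_rF(\eta|_k)\bigr).
\]
The supremum tends to $0$ as $k\to\infty$, by Lemma~\ref{lem:dom}(i) and dominated convergence. For fixed $k$, the first term is the mean square increment of a bounded process that is continuous in probability. It tends to $0$ with $t-s$, uniformly on $[0,T]$. This proves \eqref{eq:modulus}.

Applied to a solution on $\{0,s,t\}$, the bound shows that $t\mapsto\Lambda_t^1(\varphi)$ is continuous for every test function. By Prokhorov's theorem, \eqref{eq:tight} can then be arranged for all $t\le T$ at once. So for any solution, the family $(\eta_t)_{t\le T}$ is tight. If $s_j,t_j\in\T$ have the same limit, then by \eqref{eq:modulus} every limit law of $(\eta_{s_j},\eta_{t_j})$ is concentrated on the diagonal. Hence a solution on a dense set extends to a process on $\R_+$ that is continuous in probability.

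It remains to verify \eqref{eq:sol}. By continuity, the past up to a time $s>0$ is generated, up to null sets, by the $\eta_r$ with $r\in\T$ and $r<s$. First let $s\in\T$, $t>s$ and $F=J_n(f,\sd)$ with $f\in\mathcal C_n$. Take $t_j\in\T$ with $t_j\to t$. Then $F(\eta_{t_j})\to F(\eta_t)$ in probability, and in $L^1$ because the second moments are bounded by Lemma~\ref{lem:dom}(ii). The map $h\mapsto p_h^{[n]}f(x)$ is continuous by Assumption~\ref{ass:2}. By Lemma~\ref{lem:dom}(i) and dominated convergence, $T_{t_j-s}F(\eta_s)\to T_{t-s}F(\eta_s)$ almost surely. So \eqref{eq:sol} holds whenever $s\in\T$, first for these $F$ and then for all $F\in\mathcal Q$.

Now let $0<s\le t$ be arbitrary, and let $\Phi$ depend on the past up to a time $r\in\T$ with $r<s$. Using the previous case for $F$ and for $T_{t-s}F$ gives
\[
\E[\Phi\,F(\eta_t)]=\E[\Phi\,T_{t-r}F(\eta_r)]=\E[\Phi\,T_{t-s}F(\eta_s)].
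\]
For local $F$ these quantities are finite, and a monotone class argument in $\Phi$ completes the proof.
\end{proof}

We shall use the Arsenin--Kunugui theorem \cite[Theorem~18.18]{Ke}: if $X$ is standard Borel, $Y$ is Polish, and a Borel subset of $X\times Y$ has compact sections, then its projection to $X$ is Borel and it admits a Borel selector.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
For $\eta\in\Na$, let $C_0(\eta)$ be the set of laws of solutions on $\Q_+$ started from $\eta$. We extend these solutions to real times by Lemma~\ref{lem:cont}. The set $C_0(\eta)$ is non-empty and compact. The graph $\{(\eta,\nu):\nu\in C_0(\eta)\}$ is Borel, being defined by countably many Borel conditions.

Enumerate $\N\times\mathcal C_1$ as $(k_j,\varphi_j)_{j\ge1}$ and put
\[
\ell_j(\nu)=\int_0^\infty e^{-k_jt}\,\E_\nu\bigl[e^{-\eta_t(\varphi_j)}\bigr]\,\dd t .
\]
By \eqref{eq:modulus}, replacing $\eta_t$ by $\eta_{\lfloor mt\rfloor/m}$ changes $\ell_j$ by an amount that tends to $0$ as $m\to\infty$, uniformly on $C_0(\eta)$. So $\ell_j$ is continuous on each $C_0(\eta)$ and Borel on the graph. Define recursively
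\[
h_j(\eta)=\max_{C_{j-1}(\eta)}\ell_j,\qquad C_j(\eta)=\{\nu\in C_{j-1}(\eta):\ell_j(\nu)=h_j(\eta)\}.
\]
By induction, $h_j$ and the graph of $C_j$ are Borel, since $\{h_j\ge a\}$ is the projection of a Borel set with compact sections. The set $C_\infty(\eta)=\bigcap_jC_j(\eta)$ is non-empty and compact. We choose a Borel selector $\eta\mapsto\nu^\eta\in C_\infty(\eta)$.

A bounded continuous function is determined by its Laplace transform at the positive integers. The functions $\zeta\mapsto e^{-\zeta(\varphi)}$, $\varphi\in\mathcal C_1$, form a multiplicative family that generates the Borel sets of $\bN$. Hence the law of $\eta_t$ is the same under all $\nu\in C_\infty(\eta)$. Call it $\hat P_t(\eta,\sd)$. This is a Borel kernel on $\Na$ which satisfies \eqref{eq:J}.

To prove the semigroup property, fix $\eta$ and $s>0$, and put $\nu=\nu^\eta$. Let $\kappa_\zeta$ be the conditional law under $\nu$ of $(\eta_{s+q})_{q\in\Q_+}$ given $\eta_s=\zeta$. There are only countably many conditions to check, so \eqref{eq:sol} gives $\kappa_\zeta\in C_0(\zeta)$ for $\hat P_s(\eta,\sd)$-almost all $\zeta$.

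Define a second process on the dense set $(\Q_+\cap[0,s))\cup(s+\Q_+)$. It follows $\nu$ up to time $s$, and then continues with law $\nu^{\eta_s}$. By the tower property it is a solution, so Lemma~\ref{lem:cont} turns it into an element $\nu'\in C_0(\eta)$. Splitting the integral defining $\ell_j$ at time $s$ gives
\begin{equation}\label{eq:krylov}
\ell_j(\nu)-\ell_j(\nu')=e^{-k_js}\int\bigl(\ell_j(\kappa_\zeta)-h_j(\zeta)\bigr)\,\hat P_s(\eta,\dd\zeta).
\end{equation}
Suppose that $\nu'\in C_{j-1}(\eta)$ and that $\kappa_\zeta\in C_{j-1}(\zeta)$ almost surely. Then the left side of \eqref{eq:krylov} is non-negative and the integrand is non-positive. So both vanish, which means that $\nu'\in C_j(\eta)$ and $\kappa_\zeta\in C_j(\zeta)$ almost surely. By induction $\nu'\in C_\infty(\eta)$. The law of $\eta_{s+t}$ under $\nu'$ is therefore $\hat P_{s+t}(\eta,\sd)$. By construction it is also $\hat P_s\hat P_t(\eta,\sd)$, first for rational $t$ and then, by continuity, for all $t$.

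The Markov process with transition function $(\hat P_t)$ is a solution on $\R_+$. By Lemma~\ref{lem:cont} it is continuous in probability.
\end{proof}

\subsection{Generalized Orthogonal Polynomials}

Let $\rho$ be a probability measure on $\bN$ with $\int\eta(B)^n\rho(\dd\eta)<\infty$ for all $n$ and all bounded $B$. Let $\mathcal P_n$ be the linear span of the functions $J_k(f,\sd)$ with $k\le n$ and $f$ bounded, measurable and of bounded support. Let $\Pi_n$ be the orthogonal projection onto $\overline{\mathcal P_n}$ in $L^2(\rho)$, and let $\mathcal H$ be the closure of $\bigcup_n\mathcal P_n$. Denote by $\mathcal D_n$ the set of measurable $f:E^n\to\R$ with $J_n(|f|,\sd)\in L^2(\rho)$. The generalized orthogonal polynomials are
\[
I_n(f,\sd)=(\mathrm{id}-\Pi_{n-1})J_n(f,\sd),\qquad f\in\mathcal D_n,\quad n\ge1 .
\]
For finite configurations this agrees with the definition in \cite{FJRW}, by Proposition~3.12 there.

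\begin{definition}
The measure $\rho$ is \emph{reversible in moments} if
\begin{equation}\label{eq:rev}
\int G\,T_tF\,\dd\rho=\int F\,T_tG\,\dd\rho\qquad\text{for all local }F,G\in\mathcal Q\text{ and }t\ge0 .
\end{equation}
\end{definition}

This condition involves only the finite systems and the moment measures of $\rho$. It is necessary for $\rho$ to be reversible for some extension. Hence the next theorem contains \cite[Theorem~3.15]{FJRW}.

We do not assume that $\rho$ is invariant, so we have to specify versions. For $H\in\mathcal H$, choose $F_k\in\bigcup_n\mathcal P_n$ with $\sum_k\|F_k-H\|_{L^2(\rho)}<\infty$. Let $H(\eta)=\lim_kF_k(\eta)$ where the limit exists, and $H(\eta)=0$ elsewhere. If $\rho'$ has the same moment measures as $\rho$, then polynomials have the same norm in $L^2(\rho')$ as in $L^2(\rho)$. So $F_k\to H$ almost everywhere and in $L^2$ for $\rho'$ too, and up to $\rho'$-null sets $H$ does not depend on the choice of $(F_k)$. We always use this version.

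\begin{theorem}[Orthogonal self-intertwining]\label{thm:orth}
Let Assumption~\ref{ass:1} hold and let $\rho$ be reversible in moments.
\begin{enumerate}[\normalfont(i)]
\item We have $\rho(\Na)=1$. Let $(\hat P_t)$ be any extension to a set of full $\rho$-measure, such as the one in Theorem~\ref{thm:main}(ii). Then for all $t\ge0$, $n\ge1$ and $f\in\mathcal D_n$ we have $p_t^{[n]}f\in\mathcal D_n$ and
\begin{equation}\label{eq:I}
\hat P_tI_n(f,\sd)(\eta)=I_n(p_t^{[n]}f,\eta)\qquad\text{for $\rho$-almost all }\eta .
\end{equation}
\item If $\sum_n(\int\eta(B)^n\rho(\dd\eta))^{-1/(2n)}=\infty$ for all bounded $B$, then $\rho(\Nc)=1$, and $\rho$ is reversible for the unique extension to $\Nc$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Taking $G=1$ in \eqref{eq:rev} gives $\int T_tF\,\dd\rho=\int F\,\dd\rho$ for local $F$. In particular $m_n(k,E_l,\sd)$ is integrable, so $\rho(\Na)=1$ by Lemma~\ref{lem:dom}(ii). Also, $\rho\hat P_t$ has the same moment measures as $\rho$. By Jensen's inequality and our choice of versions, $\hat P_t$ is a linear contraction from $\mathcal H$ to $L^2(\rho)$.

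Let $f\in\mathcal D_n$, and let $f_k$ be $f$ times the indicator of $E_k^n\cap\{|f|\le k\}$. By monotone convergence, $J_n(|f|,\sd)$ has the same second moment under $\rho$ and $\rho\hat P_t$. So $J_n(f_k,\sd)\to J_n(f,\sd)$ in $L^2$ for both measures. Thus $J_n(f,\sd)$ belongs to $\overline{\mathcal P_n}$ and agrees $\rho\hat P_t$-almost everywhere with its chosen version. Now \eqref{eq:J}, applied to $|f|$ and to $f^\pm$, gives $p_t^{[n]}f\in\mathcal D_n$ and $\hat P_tJ_n(f,\sd)=J_n(p_t^{[n]}f,\sd)\in\overline{\mathcal P_n}$.

It follows that $\hat P_t$ maps each $\overline{\mathcal P_n}$ into itself. By \eqref{eq:rev} it is self-adjoint on $\mathcal H$. It therefore commutes with $\Pi_{n-1}$ on $\mathcal H$, which gives \eqref{eq:I}.

(ii) The Borel--Cantelli argument of Lemma~\ref{lem:dom}(iii) gives $\rho(\Nc)=1$. Let $\eta_0$ have law $\rho$, and let $\varphi,\psi$ be test functions supported in $B$. By \eqref{eq:rev}, the variables $\eta_0(\varphi)+\eta_t(\psi)$ and $\eta_0(\psi)+\eta_t(\varphi)$ have the same moments. These are at most $C^n\int\eta(B)^n\rho(\dd\eta)$, so the two variables have the same law by Carleman's criterion. Hence $(\eta_0,\eta_t)$ and $(\eta_t,\eta_0)$ have the same Laplace functional.
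\end{proof}

\section{Counterexamples}\label{sec:counter}

In the first two examples $E=\Z$, and we write $a_j=j$ for $j\ge1$ and $b_j=-j$ for $j\ge0$. We construct a consistent Markov kernel $Q$ which moves all particles from $a$-sites to $b$-sites and leaves particles on $b$-sites in place. Then $Q^2=Q$, and
\begin{equation}\label{eq:oneshot}
P_t=e^{-t}\,\mathrm{id}+(1-e^{-t})\,Q
\end{equation}
is a semigroup satisfying Assumptions~\ref{ass:1} and~\ref{ass:2}.

\subsection{The Carleman Condition Is Optimal}

\begin{theorem}\label{thm:nonunique}
Let $0<\beta_1\le\beta_2\le\cdots$ satisfy $\sum_n\beta_n^{-1/2}<\infty$. There are a semigroup of the form \eqref{eq:oneshot} and a configuration $\eta$ with $m_n(t,B,\eta)\le(C_B\beta_n)^n$ for all $n$, $t$ and bounded $B$, such that two extensions to $\Na$ differ at $\eta$.
\end{theorem}

If instead $\sum_n\beta_n^{-1/2}=\infty$, this moment bound implies $\eta\in\Nc$.

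\begin{proof}
We use the classical construction of flat functions by infinite convolution. Put $\varepsilon_k=c\beta_k^{-1/2}$ for $k\ge1$ and $\varepsilon_0=\varepsilon_1$, with $c>0$ so small that $2\sum_{k\ge0}\varepsilon_k<\pi$. The function
\[
g(j)=\prod_{k\ge0}\Bigl(\frac{\sin\varepsilon_kj}{\varepsilon_kj}\Bigr)^2
\]
is the characteristic function of a law with compact support in $(-\pi,\pi)$. It satisfies $j^{2n}g(j)\le(\varepsilon_0j)^{-2}(\beta_n/c^2)^n$ for $j\neq0$. So $\sum_{j\in\Z}g(j)e^{ijx}$ is smooth and vanishes near $x=\pi$, whence $\sum_j(-1)^jj^{2n}g(j)=0$ for all $n\ge0$. Let $Z$ and $Z'$ be the squares of an even and of an odd integer, each drawn with weights proportional to $g$. They have different laws but the same moments, and these are at most $(C\beta_n)^n$.

Let $Q$ draw one copy of $Z$ and move every particle at $a_j$ to $b_{(j-Z)^+}$, for all $j$. This kernel is consistent. The same rule makes sense on $\bN$, and by \eqref{eq:oneshot} and Lemma~\ref{lem:dom}(iii) it gives an extension to $\Na$. It sends $\eta=\sum_{j\ge1}\delta_{a_j}$ to $Z\delta_{b_0}+\sum_{j\ge1}\delta_{b_j}$, which yields the moment bound. Now use $Z'$ in place of $Z$ at the single configuration $\eta$. The new kernel is still idempotent and has the same moments, so it gives a second extension.
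\end{proof}

\subsection{The Finite Systems Need Not Converge}

For a strongly consistent family, the laws $P_t(\eta|_k,\sd)$ increase stochastically in $k$, and so they converge for admissible $\eta$. Consistency only makes the moments increase, and this is not enough.

\begin{theorem}\label{thm:nolimit}
There are a semigroup of the form \eqref{eq:oneshot} and $\eta\in\Na$ such that, for every $t>0$, the sequence $P_t(\eta|_k,\sd)$ does not converge weakly.
\end{theorem}

The idea is to build signed consistent kernels $\sigma_j$ which annihilate all polynomials of low degree, but have an effect of order one as soon as the first $j$ sites of $\eta$ are filled. We add them with alternating signs, and dominate the sum by a positive consistent kernel with finite moments.

\begin{proof}
\emph{Step 1: generating functions.} Consider a signed kernel $R$ from finite configurations $\xi$ on the $a$-sites to configurations $\zeta$ of the same size on the $b$-sites, with finitely supported rows. We identify it with the formal power series
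\[
\sum_{\xi,\zeta}R(\xi,\zeta)\,\frac{\mu^\xi}{\xi!}\,z^\zeta
\]
in the variables $\mu_1,\mu_2,\dots$ and $z_0,z_1,\dots$. Write $R\preceq R'$ for coefficientwise inequality, and $|R|$ for the coefficientwise absolute value. Comparing coefficients shows that $R\mathcal A=\mathcal AR$ is equivalent to
\begin{equation}\label{eq:gf}
\partial R=\Bigl(\sum_j\mu_j\Bigr)R,\qquad\text{where }\partial=\sum_i\frac{\partial}{\partial z_i}.
\end{equation}
Consistency is preserved when we add particles on $b$-sites that stay in place.

Let $\varepsilon_j\in\{\frac12,\frac13,\dots\}$ be parameters to be chosen. With $\mu_0=0$, put
\[
u_j=\varepsilon_j\mu_j,\qquad v_j=\varepsilon_j\mu_j+(1-\varepsilon_{j-1})\mu_{j-1},\qquad j\ge1 .
\]
Then $\sum_jv_j=\sum_j\mu_j$, $u_j\preceq v_j$ and $u_j\preceq2\varepsilon_jv_{j+1}$. Let $\Delta_j$ be the simplex of probability vectors $y=(y_0,\dots,y_j)$, with vertices $e_0,\dots,e_j$. For a finite signed measure $\tau$ on $\Delta_j$ put
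\[
[\tau]_j=\int e^{v_j\langle y,z\rangle}\,\tau(\dd y),\qquad D_j=[\delta_{e_j}]_j=e^{v_jz_j},\qquad D_{>j}=\prod_{i>j}D_i .
\]
For probability measures $\tau_i$, the product $\prod_i[\tau_i]_i$ is a consistent Markov kernel with the following description. Each particle at $a_j$ independently enters \emph{channel} $j$ with probability $\varepsilon_j$, and channel $j+1$ otherwise. Channel $i$ draws $y$ from $\tau_i$ and distributes its particles independently over $b_0,\dots,b_i$ according to $y$.

\emph{Step 2: the signed kernels.} Choose a smooth signed density $V_j$ with compact support in the relative interior of $\Delta_j$, such that $\int p\,V_j\,\dd y=p(e_j)$ for all polynomials $p$ of degree less than $j$. A non-negative bump function $\chi$ times a suitable polynomial will do, because $\int pq\chi\,\dd y$ is an inner product on these polynomials. We take $V_1$ to be a probability density supported in $\{y_0\ge\frac12\}$. Put
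\[
A_j=\sum_{l\ge j}u_j^jv_j^{l-j}\frac{z_j^l}{l!},\qquad
B_j=\sum_{l\ge j}u_j^jv_j^{l-j}\int\frac{\langle y,z\rangle^l}{l!}V_j\,\dd y,\qquad W_j=A_j-B_j .
\]
Then $0\preceq A_j\preceq D_j$ and $|B_j|\preceq[\,|V_j|\,]_j$. By the choice of $V_j$,
\begin{equation}\label{eq:W}
v_j^j\,W_j=u_j^j\,\bigl(D_j-[V_j]_j\bigr),
\end{equation}
and hence $\partial W_j=v_jW_j$. Therefore
\[
\sigma_j=W_1\cdots W_j\,D_{>j}
\]
satisfies \eqref{eq:gf}. Its rows sum to zero, because $W_1$ vanishes when all $z_i=1$. It is divisible by $\mu_j$, so each row of $\sigma=\sum_{j\ge1}(-1)^j\sigma_j$ is a finite sum.

\emph{Step 3: domination.} We claim that for $j\ge1$,
\begin{equation}\label{eq:key}
|W_1\cdots W_jB_{j+1}|\,D_{>j+1}\preceq\gamma_j\Gamma_j,\qquad\gamma_j=c_j\varepsilon_j^j .
\end{equation}
Here $c_j$ does not depend on $\varepsilon_1,\varepsilon_2,\dots$, and $\Gamma_j=[\tau_1]_1\cdots[\tau_{j+1}]_{j+1}D_{>j+1}$ for some probability measures $\tau_i$ depending on $j$.

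On $\Delta_j$ write $\langle y,z\rangle=z_j+h$, where $h=\sum_{i<j}y_i(z_i-z_j)$. Taylor's formula in \eqref{eq:W} gives
\[
W_j=-u_j^j\int\!\!\int_0^1\frac{(1-r)^{j-1}}{(j-1)!}\,h^j\,e^{v_j\langle(1-r)e_j+ry,\,z\rangle}\,\dd r\,V_j\,\dd y
=u_j^j\sum_{|\beta|=j}\pi_\beta\,[\tau_\beta]_j .
\]
Here $\pi_\beta=\prod_{i<j}(z_i-z_j)^{\beta_i}$, and the finite signed measures $\tau_\beta$ depend only on $V_j$. Let $\nabla^\beta$ denote differentiation on $\Delta_{j+1}$, taken $\beta_i$ times in the direction $e_i-e_j$ for each $i<j$. Integration by parts gives
\[
\pi_\beta\int\frac{\langle y,z\rangle^l}{l!}V_{j+1}\,\dd y=(-1)^j\int\frac{\langle y,z\rangle^{l+j}}{(l+j)!}\nabla^\beta V_{j+1}\,\dd y .
\]
Using $u_j\preceq2\varepsilon_jv_{j+1}$ and $u_{j+1}\preceq v_{j+1}$, we obtain
\[
|u_j^j\,\pi_\beta\,B_{j+1}|\preceq(2\varepsilon_j)^j\,\bigl[\,|\nabla^\beta V_{j+1}|\,\bigr]_{j+1}.
\]
Hence $|W_jB_{j+1}|\preceq(2\varepsilon_j)^j[\sum_\beta|\tau_\beta|]_j\,[\sum_\beta|\nabla^\beta V_{j+1}|]_{j+1}$. For $i<j$ we use $|W_i|\preceq[\delta_{e_i}+|V_i|]_i$. Normalizing the measures proves \eqref{eq:key}. Likewise $|W_1|D_{>1}\preceq\gamma_0\Gamma_0$, with $\gamma_0=2$ and $\Gamma_0$ of the same form.

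Expanding $W_i=A_i-B_i$ according to the last factor $B$ gives
\begin{equation}\label{eq:expand}
\sigma_j=W_1A_2\cdots A_jD_{>j}-\sum_{i=1}^{j-1}W_1\cdots W_iB_{i+1}A_{i+2}\cdots A_jD_{>j}.
\end{equation}
Consequently,
\[
\sigma=W_1H_1-\sum_{i\ge1}W_1\cdots W_iB_{i+1}H_{i+1},\qquad H_i=\sum_{j\ge i}(-1)^jA_{i+1}\cdots A_jD_{>j}.
\]
Since $0\preceq A_j\preceq D_j$, each coefficient of $H_i$ is an alternating sum of non-increasing non-negative terms. So $|H_i|\preceq D_{>i}$, and $|\sigma|\preceq\sum_{j\ge0}\gamma_j\Gamma_j$. Provided that $\gamma=\sum_{j\ge0}\gamma_j$ is finite,
\[
Q=\gamma^{-1}\Bigl(\sum_{j\ge0}\gamma_j\Gamma_j+\sigma\Bigr)
\]
is a consistent Markov kernel. As $\gamma\ge2$, it satisfies $Q\preceq\sum_j\gamma_j\Gamma_j$.

\emph{Step 4: choice of the parameters.} Put $N_0=1$, $N_j=100^jN_{j-1}/\varepsilon_j$ and $\eta=\sum_{j\ge1}N_j\delta_{a_j}$. Let $U_j$ be the number of particles of $\eta$ at $a_j$ that enter channel $j$. It is binomial with mean $100^jN_{j-1}$. The number of particles in the first $j+1$ channels is $L_j=N_1+\dots+N_j+U_{j+1}$. For $j\ge1$ we have $\E[L_j^{j-1}]\le c_j'N_j^{j-1}$, with $c_j'$ independent of the parameters. Thus
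\[
\gamma_j\,\E[L_j^{j-1}]\le c_jc_j'\,(100^jN_{j-1})^{j-1}\,\varepsilon_j .
\]
Choose $\varepsilon_1,\varepsilon_2,\dots$ successively so that the right side is at most $4^{-j}$. Since $L_j\ge1$, we get $\sum_{j\ge1}\gamma_j\le\frac13$, and $\sum_j\gamma_j\E[L_j^n]<\infty$ for every $n$.

Under $\Gamma_j$, started from any finite part of $\eta$, at most $L_j+N_1+\dots+N_l$ particles arrive in $\{b_0,\dots,b_l\}$. Since $Q\preceq\sum_j\gamma_j\Gamma_j$, it follows that $\eta\in\Na$.

\emph{Step 5: oscillation.} Let $G$ be the indicator that $b_0$ is empty, which is continuous on $\bN$. Let $\xi_k=\sum_{j\le k}N_j\delta_{a_j}=\eta|_{k+1}$. Applying a kernel to $G$ amounts to setting $z_0=0$ and all other $z_i=1$. Hence $\Gamma_jG(\xi_k)$ is constant for $k\ge j+1$, and $\sum_j\gamma_j\Gamma_jG(\xi_k)$ converges as $k\to\infty$. Similarly, $\sigma_jG(\xi_k)$ vanishes for $k<j$ and equals a constant $s_j$ for $k\ge j$. So
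\[
\sigma G(\xi_k)=\sum_{j\le k}(-1)^js_j ,
\]
and it suffices to show that $s_j\ge\frac12$ for all $j$.

By \eqref{eq:key}, the sum in \eqref{eq:expand} contributes at most $\frac13$ to $s_j$ in absolute value. For the first term, let $O_i=N_{i-1}-U_{i-1}$ be the number of particles in channel $i\ge2$ that come from $a_{i-1}$. Extracting coefficients shows that the factor $A_i$ sends all particles of channel $i$ to $b_i$, with weight
\[
q_i=\binom{U_i}{i}\Big/\binom{U_i+O_i}{i}\qquad(q_i=0\text{ if }U_i<i).
\]
If $U_i\ge\frac12100^iN_{i-1}$, then $1-q_i\le iO_i/(U_i+O_i)\le2i\,100^{-i}$. By Chebyshev's inequality the opposite event has probability at most $4\cdot100^{-i}$. Since $W_1=D_1-[V_1]_1$, the first term in \eqref{eq:expand} contributes
\[
\E\Bigl[\Bigl(1-\int(1-y_0)^{U_1}V_1\,\dd y\Bigr)q_2\cdots q_j\Bigr]\ge1-e^{-50}-\sum_{i\ge2}\frac{2i+4}{100^i}>\frac56 .
\]
Hence $s_j\ge\frac12$.
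\end{proof}

\subsection{Remarks on the Hypotheses}

\begin{remark}
Assumption~\ref{ass:1}(ii) cannot be dropped. Let $e_0,e_1,\dots$ be the standard basis of $\ell^2$, and let $E$ consist of the points $x_i(r)=e_i+2^i(r-1)e_0$ with $i\ge1$ and $r\ge0$. For particles with $r>0$, the coordinate $r$ grows at unit speed. At rate one, all particles with $r=0$ start to move together. This process is consistent and has continuous paths. Put $\eta^r=\sum_i\delta_{x_i(r)}$. Then $\eta^r(E_k)\le\log_2^+(k/|r-1|)$, so $\eta^0$ is admissible. Relation \eqref{eq:J} forces $\eta^0$ to evolve, with positive probability, into some $\eta^r$ with $0<r<1$. It also forces $\eta^r$ to evolve into $\eta^1$ in time $1-r$, and $\eta^1$ is not locally finite. So there is no extension to a set containing $\eta^0$.
\end{remark}

\begin{remark}
Outside $\Na$, the limit of the finite systems can violate \eqref{eq:J} even where the right side is finite. On $E=\Z$, let all particles jump at rate one onto a uniformly chosen particle. This process is consistent, and a single particle does not move. For $\eta=\sum_{j\ge1}\delta_j$, the laws $P_t(\eta|_k,\sd)$ converge to the law that gives mass $e^{-t}$ to $\eta$ and the rest to the empty configuration. So \eqref{eq:J} fails for $n=1$. For strongly consistent families, the construction in \cite{W} gives \eqref{eq:J} as an identity in $[0,\infty]$ for all countable configurations. We make no such claim for general consistent processes.
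\end{remark}

\section{The Infinite Generalized Symmetric Inclusion Process}\label{sec:gsip}

\subsection{Poisson and Pascal Measures}

Let $\alpha$ be a measure on $E$ that is finite on bounded sets, and let $\theta\ge0$. Put
\[
\lambda_n^{\alpha,\theta}(\dd x)=\alpha(\dd x_1)\,(\alpha+\theta\delta_{x_1})(\dd x_2)\cdots(\alpha+\theta\delta_{x_1}+\dots+\theta\delta_{x_{n-1}})(\dd x_n).
\]
These measures are symmetric. For small bounded $u$ with bounded support,
\begin{equation}\label{eq:pgf}
\sum_{n\ge0}\frac{\lambda_n^{\alpha,\theta}(u^{\otimes n})}{n!}=\mathcal L(u):=\exp\Bigl(-\frac1\theta\int\log(1-\theta u)\,\dd\alpha\Bigr),
\end{equation}
read as $e^{\alpha(u)}$ if $\theta=0$; compare \cite[Sections~5.2 and~5.3]{FJRW}. They are the factorial moment measures of a law $\rho^{\alpha,\theta}$. For $\theta=0$ it is the Poisson law with intensity $\alpha$. For $\theta>0$ it is the Pascal law with parameters $p=\theta/(1+\theta)$ and $\alpha/\theta$.

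The reversibility hypothesis in the next proposition is the one used by Wagner \cite{W}, who assumes in addition that an infinite system satisfying \eqref{eq:J} is given.

\begin{proposition}\label{prop:pascal}
Let Assumption~\ref{ass:1} hold, and suppose that $\lambda_n=\lambda_n^{\alpha,\theta}$ is reversible for $p_t^{[n]}$ for all $n$ and $t$. Then $\rho=\rho^{\alpha,\theta}$ is concentrated on $\Nc$, is reversible for the extension to $\Nc$, and satisfies \eqref{eq:I}.
\end{proposition}

\begin{proof}
For symmetric $f\ge0$ on $E^n$ and $k\le n$, let $R_kf$ be the function on $E^k$ obtained by integrating the last $n-k$ variables against the kernels that define $\lambda_n$. We claim that for symmetric $g\ge0$ on $E^m$,
\begin{equation}\label{eq:inner}
\int J_m(g,\sd)J_n(f,\sd)\,\dd\rho=\sum_k\binom mk\binom nk\,k!\,(1+\theta)^k\int R_kg\,R_kf\,\dd\lambda_k .
\end{equation}
Indeed, \eqref{eq:pgf} with $\alpha+\theta\sum_{i\le k}\delta_{x_i}$ in place of $\alpha$ gives
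\[
\sum_{n\ge k}\frac{R_ku^{\otimes n}}{(n-k)!}=\mathcal L(u)\Bigl(\frac u{1-\theta u}\Bigr)^{\otimes k}.
\]
So for $f=u^{\otimes n}$ and $g=v^{\otimes m}$, \eqref{eq:inner} follows by comparing coefficients in the identity
\[
\mathcal L(u+v+uv)=\mathcal L(u)\,\mathcal L(v)\,\mathcal L\Bigl(\frac{(1+\theta)uv}{(1-\theta u)(1-\theta v)}\Bigr).
\]
Polarization and a monotone class argument give the general case.

For symmetric $h\ge0$ on $E^k$, the symmetry of $\lambda_n$ gives
\[
\frac{n!}{(n-k)!}\int h\,R_kf\,\dd\lambda_k=\int J_k(h,\delta_{x_1}+\dots+\delta_{x_n})\,f(x)\,\lambda_n(\dd x).
\]
Replace $f$ by $p_t^{[n]}f$, and use in turn the reversibility of $\lambda_n$, relation \eqref{eq:finite} and the reversibility of $\lambda_k$. This yields $R_kp_t^{[n]}f=p_t^{[k]}R_kf$ almost everywhere for $\lambda_k$. Together with \eqref{eq:inner} it proves \eqref{eq:rev}.

Finally, $\lambda_n(B^n)\le(\alpha(B)+n\theta)^n$, and
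\begin{equation}\label{eq:power}
x^n\le(2n)^n+2^nx(x-1)\cdots(x-n+1),\qquad x\in\N_0 .
\end{equation}
So both parts of Theorem~\ref{thm:orth} apply.
\end{proof}

\subsection{Construction and Intertwiners}

The gSIP of \cite[Section~5]{FJRW} has the generator
\[
LF(\eta)=\iint\bigl(F(\eta-\delta_x+\delta_y)-F(\eta)\bigr)\,c(x,y)\,(\alpha+\eta)(\dd y)\,\eta(\dd x).
\]
We allow $\alpha(E)=\infty$. We assume that $c\ge0$ is bounded, measurable and symmetric, that $c(x,y)=0$ if $x=y$ or $d(x,y)>R$, and that $\sup_x\int c(x,y)\,\alpha(\dd y)<\infty$.

For each number of particles the jump rates are bounded, and each jump has length at most $R$. This gives Assumptions~\ref{ass:1}(ii) and~\ref{ass:2}. The identity $L\mathcal A=\mathcal AL$ is proved in \cite[Section~5.3]{FJRW} for finite $\alpha$, and it extends to our $\alpha$ by truncation and dominated convergence. So the finite systems are consistent.

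\begin{theorem}\label{thm:gsip}
The gSIP has an extension to $\Na$, and it is unique on $\Nc$. Moreover:
\begin{enumerate}[\normalfont(i)]
\item Let $\eta\in\bN$. If $\int c(x,y)\,\eta(\dd y)\le Ce^{C|x|}$ for some $C$ and all $x$, then $\eta\in\Na$. If this integral is at most $C(1+|x|)$, then $\eta\in\Nc$.
\item For each $p\in(0,1)$, the Pascal law with parameters $p$ and $\alpha$ is concentrated on $\Nc$ and is reversible. Its orthogonal polynomials, the generalized Meixner polynomials, satisfy \eqref{eq:I}.
\end{enumerate}
\end{theorem}

\begin{proof}
The first statement is Theorem~\ref{thm:main}.

(ii) Label the particles. Particle $i$ jumps to $y$ at rate $c(x_i,y)\,\kappa(\dd y)$, where $\kappa=\alpha+\sum_{j\ne i}\delta_{x_j}$. By symmetry, $\lambda_n^{\alpha,1}$ is obtained by integrating $\kappa(\dd x_i)$ against $\lambda_{n-1}^{\alpha,1}$ in the other variables. Since $c$ is symmetric, detailed balance holds, and $\lambda_n^{\alpha,1}$ is reversible. So is its multiple $\lambda_n^{\theta\alpha,\theta}=\theta^n\lambda_n^{\alpha,1}$. Apply Proposition~\ref{prop:pascal} with $\theta=p/(1-p)$.

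(i) We absorb the initial configuration into the parameter $\alpha$. Let $w(x)$ be $e^{C|x|}$ or $1+|x|$, and put $\beta(\dd y)=\eta(\dd y)/w(y)$. As $c$ has finite range, $r=\sup_x\int c(x,y)\,\beta(\dd y)$ is finite. Let $\tilde p_t^{[n]}$ and $\tilde\lambda_n=\lambda_n^{\alpha+\beta,1}$ belong to the gSIP with $\alpha+\beta$ in place of $\alpha$. That process differs from ours by additional jumps of total rate at most $nr$, so $p_t^{[n]}\le e^{nrt}\tilde p_t^{[n]}$. Also $\eta^{(n)}\le\eta^{\otimes n}\le w^{\otimes n}\tilde\lambda_n$. By the reversibility of $\tilde\lambda_n$,
\[
J_n(p_t^{[n]}\one_{B^n},\eta)\le e^{nrt}\int_{B^n}\tilde p_t^{[n]}(w^{\otimes n})\,\dd\tilde\lambda_n
\le e^{nrt}\bigl((\alpha+\beta)(B)+n\bigr)^n\sup_{x\in B}\tilde p_t^{[1]}(w^n)(x).
\]
The second step uses $\prod_iw(x_i)\le\frac1n\sum_iw(x_i)^n$ and \eqref{eq:finite} in degree one.

The displacement of a single particle is at most $R$ times a Poisson variable. So the supremum is finite for both choices of $w$, and it is at most $(C'n)^n$ for $w(x)=1+|x|$. In the latter case \eqref{eq:power} gives $m_n(t,B,\eta)\le(C''n^2)^n$, which implies \eqref{eq:carleman}.
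\end{proof}

\begin{remark}\label{rem:notstrong}
The gSIP is not strongly consistent unless $c=0$. Let $c(x,y)>0$ and $B=\{x\}$. Under strong consistency, adding a particle cannot increase the probability that $B$ is empty at time $t$. But the rate at which $B$ empties from $\delta_x+\delta_y$ exceeds the rate from $\delta_x$ by $c(x,y)$. So the process of Theorem~\ref{thm:gsip} is not covered by the construction in \cite{W}.
\end{remark}

\end{document}
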